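# A one-inequality proof that nearly left-invertible generators stay away from their training data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vardanyan, Hunanyan, Galstyan, Minasyan and Dalalyan proved that a Wasserstein GAN with a sufficiently strong left-inverse penalty stays at distance at least of order n^{-1/d} from its n training points, where d is the latent dimension. We prove their theorem by integrating one pointwise inequality over the latent cube. The proof has no auxiliary lemma and uses nothing about the Wasserstein distance beyond its definition. It treats the hard and soft constraints together, with a better constant than the original.

## 1. The theorem and its known proofs

Let $U$ be uniform on $[0,1]^d$. Norms are Euclidean, $V_d$ is the volume of the unit ball of $\mathbb R^d$, and $t_+=\max(t,0)$. For a measurable generator $g:[0,1]^d\to[0,1]^D$, let $P_g$ be the law of $g(U)$. Fix points $X_1,\dots,X_n\in[0,1]^D$, with empirical distribution $P_n$. The distance $W_1(P,Q)$ is the infimum of $\mathbb E\|Y-Y'\|$ over all couplings $Y\sim P$, $Y'\sim Q$.

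Let $\mathcal G$ be a class of generators, and let $\mathcal H$ be a nonempty class of $L$-Lipschitz maps $[0,1]^D\to\mathbb R^d$, with $L>0$. For $q\ge1$, put

$$
\operatorname{pen}(g)=\inf_{h\in\mathcal H}\mathbb E\|U-h(g(U))\|^q,
\qquad
\mathcal G_{\mathcal H}=\{g\in\mathcal G:\operatorname{pen}(g)=0\}.
$$

Given a training loss $\ell:\mathcal G\to[0,\infty)$ and numbers $\lambda>0$, $\varepsilon\ge0$, let $\hat g\in\mathcal G$ satisfy

$$
\ell(\hat g)+\lambda\operatorname{pen}(\hat g)\le \ell(g)+\lambda\operatorname{pen}(g)+\varepsilon
\qquad\text{for all }g\in\mathcal G. \tag{1}
$$

Write $A=\inf_{g\in\mathcal G_{\mathcal H}}\ell(g)$, with $\inf\emptyset=+\infty$.

The main result of Vardanyan et al. [1, Theorem 1] states that, for $\ell(g)=W_1(P_g,P_n)$,

$$
W_1(P_{\hat g},P_n)\ \ge\ \frac1{2L\,\bigl(1+(2V_dn)^{1/d}\bigr)}-\frac1L\Bigl(\frac{A+\varepsilon}{\lambda}\Bigr)^{1/q}. \tag{2}
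$$

They also assume that the generators are Lipschitz and that the maps in $\mathcal H$ take values in $[0,1]^d$. We need neither assumption. Their Theorem 2, an upper bound on the risk, is a separate result and is not treated here.

**The original proof** [1, Appendix B] has three layers.

1. By composing Lipschitz test functions with $h$, it reduces the claim to a second transport problem, between the law of $U$ and the empirical distribution of the points $h(X_i)$.
2. A proposition bounds this second distance from below, using a truncated distance function and a case distinction on $n$.
3. That proposition rests on a lemma about the measure of a union of balls.

**The shortest route from known results.** I know of no later proof of (2), but layers 2 and 3 prove a classical quantization bound, for which shorter arguments exist. The volume argument goes back at least to Dudley [2]; see also Weed and Bach [3]. Kloeckner [4, Remark 2.2] shows that every $n$-point measure is at $W_1$-distance at least

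$$
\rho:=\frac d{d+1}\,(nV_d)^{-1/d}
$$

from the law of $U$. Butez, Dallaporta and García-Zelada [5, proof of Lemma 1] obtain a bound of this type by using a maximum of cones as a test function. The simplest proof I can assemble from the literature is layer 1 followed by one of these arguments.

## 2. What is new

The contribution is a direct proof, in which the single inequality (5) below replaces both the reduction and the separate quantization bound. It gives the following statement.

> **Theorem.** Let $Q$ be any probability measure on $\{X_1,\dots,X_n\}$.
>
> **(a)** For every measurable generator $g$ and every $L$-Lipschitz map $h:[0,1]^D\to\mathbb R^d$,
> $$\mathbb E\|U-h(g(U))\|+L\,W_1(P_g,Q)\ \ge\ \rho. \tag{3}$$
>
> **(b)** For every nonnegative loss $\ell$ and every $\hat g$ satisfying (1),
> $$W_1(P_{\hat g},Q)\ \ge\ \frac{\rho}{L}-\frac1L\Bigl(\frac{A+\varepsilon}{\lambda}\Bigr)^{1/q}. \tag{4}$$

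Part (b) implies (2) for all values of the parameters, because

$$
\rho\ \ge\ \frac1{2(V_dn)^{1/d}}\ >\ \frac1{2\bigl(1+(2V_dn)^{1/d}\bigr)}.
$$

The constant $\rho$ is the one in [4], and it could also be obtained by inserting that bound into [1]. Cones, as in [5], and the distance to the support, as in [3], are standard tools. The bound on $\operatorname{pen}(\hat g)$ in part (b) is the one used in [1]. The proof relies on no result from these papers.

## 3. The proof

**(a)** Define $r>0$ by $nV_dr^d=1$, and let $\delta(y)=\min_i\|y-X_i\|$. For every $u\in[0,1]^d$,

$$
\boxed{\ r\ \le\ \|u-h(g(u))\|+L\,\delta(g(u))+\sum_{i=1}^n\bigl(r-\|u-h(X_i)\|\bigr)_+\ } \tag{5}
$$

Indeed, if $X_i$ is a sample point nearest to $g(u)$, the first two terms add up to at least $\|u-h(X_i)\|$, and the $i$-th summand is at least $r-\|u-h(X_i)\|$.

Integrate (5) over the cube. Each summand is a cone of height $r$ over a ball of volume $1/n$, so it contributes at most $\frac{r}{n(d+1)}$. Also $\mathbb E\,\delta(g(U))\le W_1(P_g,Q)$, because $\delta(Y)\le\|Y-Y'\|$ almost surely whenever $Y'\sim Q$. Hence

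$$
r\ \le\ \mathbb E\|U-h(g(U))\|+L\,W_1(P_g,Q)+\frac r{d+1},
$$

which is (3).

**(b)** Taking $g\in\mathcal G_{\mathcal H}$ in (1) gives $\lambda\operatorname{pen}(\hat g)\le A+\varepsilon$. By (a) and Jensen's inequality,

$$
\rho-L\,W_1(P_{\hat g},Q)\ \le\ \inf_{h\in\mathcal H}\mathbb E\|U-h(\hat g(U))\|\ \le\ \operatorname{pen}(\hat g)^{1/q}\ \le\ \Bigl(\frac{A+\varepsilon}\lambda\Bigr)^{1/q}.\qquad\blacksquare
$$

In [1], $W_1$ is defined as a supremum over 1-Lipschitz test functions. With that definition, $\mathbb E\,\delta(g(U))\le W_1(P_g,Q)$ holds because $\delta$ is 1-Lipschitz and vanishes on the sample. So Kantorovich duality is not needed under either definition.

## 4. What has been removed

Write $\mathcal U$ for the law of $U$ and $h_\sharp$ for push-forward by $h$. In its most economical form, the known route to (3) is the chain

$$
\rho\le W_1(\mathcal U,h_\sharp Q)\le W_1(\mathcal U,h_\sharp P_g)+W_1(h_\sharp P_g,h_\sharp Q)\le \mathbb E\|U-h(g(U))\|+L\,W_1(P_g,Q).
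$$

It introduces two auxiliary measures and three auxiliary transport distances. It then needs four facts:

- the quantization bound;
- the triangle inequality for $W_1$;
- the bound on $W_1(\mathcal U,h_\sharp P_g)$ by the reconstruction error;
- the behaviour of $W_1$ under Lipschitz maps.

The proof in Section 3 introduces none of these objects and invokes none of these facts. Its inputs are the triangle inequality for three points of $\mathbb R^d$, the volume of a cone, and the definition of $W_1$.

Any proof of (3) must contain a proof of the quantization bound, since that is the case $g=h=\mathrm{Id}$. In that case (5) reads

$$
r\le\delta(u)+\sum_i(r-\|u-X_i\|)_+ .
$$

The general case adds one term to this inequality. Thus (3) takes the same steps as the first link of the chain alone: one pointwise inequality and one integration.

## 5. Consequences and sharpness

Nothing in this section is needed for (2). We first recover the other lower bounds of [1, Section 3].

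**Hard constraint.** If $h\circ g=\mathrm{Id}$, then (3) reads $W_1(P_g,Q)\ge\rho/L$. This contains [1, Proposition 1], which has its own proof there.

**Other distances.** Suppose that $\mathsf d\ge W_1$ and $\ell(g)=\mathsf d(P_g,P_n)$. Then (4) bounds $W_1(P_{\hat g},P_n)$ from below, and hence also $\mathsf d(P_{\hat g},P_n)$. This is the extension noted at the end of [1, Section 3].

**Random samples.** Let the sample be random, let $\hat g$ depend measurably on it, and suppose that

$$
\lambda\ \ge\ (2/\rho)^q\Bigl(\inf_{g\in\mathcal G_{\mathcal H}}\mathbb E\,\ell(g)+\varepsilon\Bigr).
$$

Take expectations in (4) with $Q=P_n$. Since $t\mapsto t^{1/q}$ is concave and $\mathbb EA\le\inf_{\mathcal G_{\mathcal H}}\mathbb E\,\ell(g)$, we get

$$
\mathbb E\,W_1(P_{\hat g},P_n)\ \ge\ \frac{\rho}{2L}.
$$

As $(2/\rho)^q\le4^q(V_dn)^{q/d}\le 8^q\bigl(1+(2V_dn)^{q/d}\bigr)$, the case $\varepsilon=0$ contains [1, Corollary 1].

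**Other latent laws.** Suppose instead that $g$ is defined on $\mathbb R^d$ and that $U$ has a density bounded by $b$. For example, a standard Gaussian has $b=(2\pi)^{-d/2}$. Inequality (5) holds for every $r>0$, and each cone now has expectation at most $bV_dr^{d+1}/(d+1)$. Choosing $r$ with $bnV_dr^d=1$ proves the theorem with $b^{-1/d}\rho$ in place of $\rho$.

**Equality in dimension one.** Take $d=D=L=1$, $h=\mathrm{Id}$ and $X_i=(2i-1)/(2n)$, so that $\rho=1/(4n)$. Let $c(u)$ be the sample point nearest to $u$, with ties broken to the left. Then $c(U)\sim P_n$ and $\mathbb E|U-c(U)|=1/(4n)$.

For $t\in[0,1]$, consider the measurable generator $g_t(u)=(1-t)u+t\,c(u)$. Using the coupling $(g_t(U),c(U))$, we find

$$
\mathbb E|U-h(g_t(U))|=\frac t{4n},
\qquad
W_1(P_{g_t},P_n)\le\frac{1-t}{4n}.
$$

So (3) is an equality for every $n$ and every $t$, from exact invertibility at $t=0$ to pure memorization at $t=1$.
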